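\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ev}{\mathrm{ev}}

\title{A short construction of $C^1$ Kuranishi atlases\\ on Gromov-Witten moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Castellano proved that genus zero Gromov-Witten moduli spaces carry $C^1$ stratified smooth Kuranishi atlases. We give a short proof that assumes no gluing theorem. The Cauchy-Riemann equation on a glued curve is rewritten as a small perturbation of the equation on the nodal curve, and is solved by the ordinary inverse function theorem. Differentiability in the gluing parameters then follows by rescaling a coordinate at each node.
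\end{abstract}
\tableofcontents

\section{Introduction}

This paper gives a short proof that moduli spaces of genus zero stable maps carry differentiable Kuranishi atlases. McDuff and Wehrheim \cite{mwfund,mwiso} attach a virtual fundamental class to any compact space with an oriented smooth atlas. McDuff \cite{notes} laid out charts for spaces of stable maps, but near a nodal curve the gluing theorem of \cite[Chapter 10]{JHOL} gives only continuity in the gluing parameters. Castellano \cite{cas} closed this gap by differentiating that gluing construction with respect to the neck length. His atlases are \emph{$C^1$ stratified smooth} ($C^1$ SS), which suffices for a virtual fundamental class \cite{casax}.

\subsection{Statement of main results}

We prove the following two statements, which are Theorem 1.1.1 and Proposition 1.1.2 of \cite{cas}.

\begin{theorem}\label{main}
Let $J$ be a tame almost complex structure on a symplectic manifold $(M^{2n},\omega)$. Let $X=\Mbar_{0,k}(A,J)$ be the moduli space of genus zero stable maps in class $A$ with $k$ marked points, assumed compact, as it is when $M$ is closed. Then $X$ carries an oriented weak $C^1$ SS Kuranishi atlas of dimension $d=2n+2c_1(A)+2k-6$.
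\end{theorem}

The domains $U_I$ of the atlas are the usual spaces of solutions of perturbed Cauchy-Riemann equations. As in \cite{cas}, their differentiable structure depends on an arbitrary number $p>2$: each gluing parameter $t$ is replaced by the coordinate $a$ with $t=|a|^{p-1}a$.

\begin{proposition}\label{forget}
For $k\ge3$ the same substitution turns $\Mbar_{0,k}$ into a $C^1$ SS manifold $\Mbar_{0,k}^{new}$, and the forgetful maps $U_I\to\Mbar_{0,k}^{new}$ are $C^1$ SS.
\end{proposition}

The analysis rests on two observations. First, cut a neck $\{xy=t\}$ along its middle circle, and use the positive and negative Fourier modes of a map on that circle to fill in two discs. This converts a map on the glued curve into a map on the nodal curve. The Cauchy-Riemann equation becomes an equation $\cF_t=0$ on a Banach space that does not depend on $t$, and Morrey's inequality gives
\begin{equation}\label{introest}
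\|\cF_t-\cF_0\|_{C^l}\le C_l|t|^{\delta}\qquad\text{for every }l,
\end{equation}
where $\delta<1/2$ can be taken as close to $1/2$ as we like. So the solutions, and their derivatives in any smooth auxiliary parameter, differ from their values at $t=0$ by $O(|t|^\delta)$.

Second, replacing $t$ by $(1+\mu)t$ amounts to keeping $t$ fixed and changing the complex structure away from the neck. Thus a logarithmic derivative in $t$ \emph{is} a derivative in a smooth auxiliary parameter $\mu$, and it needs no further estimate.

Consequently there is no approximate right inverse to build, no Newton iteration to differentiate in the neck length, and no need for decay estimates on long cylinders. Any number of nodes, and the obstruction spaces, are treated at once. The background we quote is listed in Section \ref{standard} and at the start of Section \ref{families}.

\begin{remark}
There are several other routes to differentiable charts. Fukaya-Oh-Ohta-Ono \cite{fooo} prove exponential decay of derivatives in the neck length by an inductive scheme in weighted Sobolev spaces, and Li-Sheng \cite{lisheng} prove related estimates. Hofer-Wysocki-Zehnder \cite{hwz} use scale calculus, Parker \cite{parker} uses exploded manifolds, and Pardon \cite{pardonrep} outlines a theory based on log smooth manifolds. Abouzaid-McLean-Smith \cite{ams} avoid derivatives in the gluing parameters. They combine a topological gluing theorem with equivariant smoothing theory, which gives a smooth structure after stabilization; see \cite{baixu} for a recent account.

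We borrow the following ideas. The charts are those of \cite{notes}, in the form given by Pardon \cite{pardon}, with symmetric groups as isotropy groups. Encoding a glued map by a pair of maps on the unglued pieces is familiar from Hutchings-Taubes \cite{ht} and from the filled sections of \cite{hwz}, which are the closest relatives of our $\cF_t$. Sikorav \cite[\S3.3]{sikorav} splits the neck at its middle circle to show that uniformly close solutions are close in a Sobolev norm. Swaminathan \cite{swa} characterizes smooth structures relative to the space of domains by a universal property, as we do for the absolute structure. The passage from decay to differentiability by a gluing profile occurs in \cite{cas,fooo,hwz}, and the effect on $t$ of rescaling a nodal coordinate is classical. What we have not seen elsewhere is a formulation satisfying (\ref{introest}) on a single Banach space, and its use together with rescaling to remove the derivative estimates.\hfill$\Diamond$
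\end{remark}

Section \ref{background} recalls definitions. Section \ref{dm} reparametrizes the spaces of domain curves. Section \ref{charts} proves Theorem \ref{main} and Proposition \ref{forget} from a gluing theorem, Theorem \ref{gluing}. That theorem is proved in Section \ref{c1gluing}, which can be read without reference to atlases.

\section{Background on atlases, strata and stable maps}\label{background}

\subsection{Kuranishi atlases}

The following definition is from \cite{mwiso}. We state the index condition in its equivalent form, the tangent bundle condition; see \cite[Lemma 5.2.5]{mwfund}.

\begin{definition}\label{atlas}
Let $(F_i)$ be a finite open cover of $X$, and for each $i$ let $E_i$ be a finite dimensional representation of a finite group $\Gamma_i$. Put $F_I=\bigcap_{i\in I}F_i$, $E_I=\prod_{i\in I}E_i$ and $\Gamma_I=\prod_{i\in I}\Gamma_i$. A \textbf{weak Kuranishi atlas} of dimension $d$ consists of these data and the following, where $I,H,G$ range over the nonempty index sets whose intersections $F_I,F_H,F_G$ are nonempty.
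\begin{enumerate}
\item[(K1)] \textbf{Charts.} A $\Gamma_I$-manifold $U_I$ of dimension $d+\dim E_I$, an equivariant map $s_I:U_I\to E_I$, and a map $\psi_I:s_I^{-1}(0)\to X$ inducing a homeomorphism $s_I^{-1}(0)/\Gamma_I\to F_I$.
\item[(K2)] \textbf{Coordinate changes.} For $I\subsetneq H$, a $\Gamma_H$-invariant submanifold $\widetilde U_{IH}\subset U_H$ on which $\Gamma_{H\setminus I}$ acts freely, and an equivariant map $\rho_{IH}:\widetilde U_{IH}\to U_I$. It induces a diffeomorphism from $\widetilde U_{IH}/\Gamma_{H\setminus I}$ onto an open set $U_{IH}$ with $U_{IH}\cap s_I^{-1}(0)=\psi_I^{-1}(F_H)$. Moreover $s_H=s_I\circ\rho_{IH}$ and $\psi_H=\psi_I\circ\rho_{IH}$ where defined.
\item[(K3)] \textbf{Index condition.} Along $\widetilde U_{IH}$, the map $ds_H$ induces an isomorphism $TU_H/T\widetilde U_{IH}\to E_H/E_I$.
\item[(K4)] \textbf{Weak cocycle condition.} $\rho_{IG}=\rho_{IH}\circ\rho_{HG}$ wherever both sides are defined.
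\end{enumerate}
\end{definition}

Our $E_i$ will be complex representations and all dimensions will be even. An \textbf{orientation} of the atlas then amounts to $\Gamma_I$-invariant orientations of the $U_I$ that are respected by the isomorphisms $TU_H\cong\rho_{IH}^*TU_I\oplus E_{H\setminus I}$ coming from (K3).

\subsection{Stratified smooth spaces}

Stratify $\R^r\times\C^K$ according to which of the $K$ complex coordinates vanish. A map between open subsets of such spaces is \textbf{$C^1$ SS} if it is $C^1$ and, locally, sends each stratum smoothly into a stratum. By continuity it respects the order of the strata. Using these as transition maps defines $C^1$ SS manifolds. An ordinary manifold is regarded as having one stratum. A \textbf{$C^1$ SS atlas} \cite{cas} is one in which all manifolds, actions, sections and coordinate changes are $C^1$ SS, and the $\psi_I$ respect strata. Here $X$ is stratified by the number of nodes.

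\begin{lemma}\label{ssift}
Let $f:Y\to\R^c$ be $C^1$ SS, and suppose that its restriction to the stratum through $y$ is a submersion at $y$. Then the components of $f$ are among the real coordinates of a chart at $y$. In particular the hypothesis is open in $y$, and the level sets of $f$ near $y$ are $C^1$ SS submanifolds.
\end{lemma}
\begin{proof}
Take a chart in which the stratum of $y$ is $\R^r\times\{0\}$. Replacing $c$ suitable real coordinates by $f$ gives a local $C^1$ diffeomorphism that preserves the complex coordinates. On each stratum it is smooth with invertible derivative, so its inverse is smooth on each stratum too.
\end{proof}

From now on, submersions and transversality are always meant in this stratumwise sense.

\subsection{Standard facts about holomorphic curves}\label{standard}

Fix $p>2$, and choose $q>2$ so large that
\begin{equation}\label{delta}
\delta:=\tfrac12-\tfrac1q\quad\text{satisfies}\quad p\delta>1 .
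\end{equation}
We use the following facts.
\begin{enumerate}
\item[(S1)] \emph{The Gromov topology} (\cite[\S10]{fo}, \cite[Chapter 5]{JHOL}, \cite[\S9]{pardon}). The space $X$ is metrizable. Let $[\Sigma,\bz,u]\in X$, and let $\bw$ be extra marked points making $(\Sigma,\bz,\bw)$ stable. A sequence $[\Sigma_\nu,\bz_\nu,u_\nu]$ converges to $[\Sigma,\bz,u]$ if and only if there are extra points $\bw_\nu$, for large $\nu$, such that $(\Sigma_\nu,\bz_\nu,\bw_\nu)\to(\Sigma,\bz,\bw)$ in Deligne-Mumford space and the graphs of the $u_\nu$ converge to the graph of $u$. Graphs are compared by Hausdorff distance in the product of the universal curve with $M$.
\item[(S2)] A nonconstant $J$-holomorphic sphere has finite fibres and finitely many critical points \cite[\S2.4]{JHOL}.
\item[(S3)] \emph{Elliptic theory} \cite[Appendices B and C]{JHOL}. A smooth real Cauchy-Riemann operator $D:W^{1,q}\to L^q$ on a rank $n$ bundle over $S^2$ is Fredholm of index $2n+2c_1$, and
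\[\|\xi\|_{W^{1,q}}\le C\big(\|D\xi\|_{L^q}+\|\xi\|_{L^q}\big).\]
Solutions of class $W^{1,q}$ of linear or nonlinear Cauchy-Riemann equations with smooth data are smooth.
\item[(S4)] The linear homotopy from $D$ to its complex linear part orients the line $\det D$, continuously in $D$ \cite[\S3.1 and \S A.2]{JHOL}.
\end{enumerate}

\section{Reparametrizing families of nodal curves}\label{dm}

\subsection{Nodal families}\label{families}

\begin{definition}\label{nodal}
A \textbf{nodal family} is a proper holomorphic map $\cC\to B$ of complex manifolds whose fibres $\Sigma_b$ are nodal curves of genus zero, which is a submersion on the complement $\cC^\circ$ of the nodes, and which has the following local form. If $\Sigma_{b_0}$ has $K$ nodes, then $B$ has holomorphic coordinates $(\sigma,t_1,\dots,t_K)$ centered at $b_0$ such that $\cC$ is given near the $i$th node by $\{(b,x_i,y_i): x_iy_i=t_i\}$.
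\end{definition}

By \cite{knudsen}, see also \cite[Appendix D]{JHOL}, $\Mbar_{0,m}$ is a fine moduli space of stable curves and its universal curve is a nodal family. The pullback of a nodal family by a holomorphic submersion is again one.

\subsection{Changing the smooth structure on the base}

Let $B^{sing}\subset B$ be the locus of singular fibres, and let $\chi(a)=|a|^{p-1}a$. For any holomorphic coordinates $(\sigma,t)$ in which $B^{sing}=\{t_1\cdots t_K=0\}$, define new coordinates $(\sigma,a)$ by $t_i=\chi(a_i)$. Stratify by the vanishing of the $a_i$.

\begin{lemma}\label{new}
These coordinates make $B$ a $C^1$ SS manifold $B^{new}$, and the identity map from $B^{new}$ to the ordinary manifold $B$ is $C^1$ SS. If $f:B\to B'$ is a holomorphic map between bases of nodal families with $f^{-1}(B'^{sing})\subset B^{sing}$, then $f:B^{new}\to B'^{new}$ is $C^1$ SS.
\end{lemma}
\begin{proof}
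The map $\chi$ is a multiplicative $C^1$ homeomorphism of $\C$ and a diffeomorphism of $\C^*$. Hence smooth functions of $(\sigma,t)$ are $C^1$ SS functions of $(\sigma,a)$. This applies to $\sigma'\circ f$. Each $t'_j\circ f$ vanishes only inside $\{t_1\cdots t_K=0\}$, so locally it equals $h\prod t_i^{n_i}$ with $n_i\ge0$ and $h$ holomorphic and nowhere zero. Therefore
\[a'_j\circ f=\chi^{-1}(h)\prod a_i^{n_i},\]
and $f$ is $C^1$ SS in the new coordinates. The case $f=\mathrm{id}$ shows that the charts are compatible.
\end{proof}

The cross ratio coordinates of \cite{cas} are among those allowed here, so $\Mbar_{0,k}^{new}$ is the manifold defined there.

\section{Gromov-Witten charts}\label{charts}

\subsection{The perturbed equation}

Let $\cC\to B$ be a nodal family. A \textbf{perturbation} is a smooth family of complex antilinear maps $T_z\Sigma_b\to T_yM$, parametrized by $(z,y)\in\cC^\circ\times M$, that vanishes for $z$ in a neighborhood of the nodes. Let $\lambda$ be a linear map from a finite dimensional space $E$ to the space of perturbations, and set
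\[Z=\big\{(b,e,u)\ \big|\ b\in B,\ e\in E,\ u:\Sigma_b\to M,\ [u]=A,\ \bar\partial_Ju=\lambda(e)(\cdot,u)\big\}.\]
Maps on a nodal curve are required to be continuous and smooth on each component. We topologize $Z$ by convergence of $b$, of $e$, and of the graph of $u$ in $\cC\times M$. It is then separable and metrizable.

Linearizing the equation in $(e,u)$ at $\zeta=(b,e,u)$ gives an operator
\[D_\zeta:E\oplus W^{1,q}(\Sigma_b,u^*TM)\to L^q(\Sigma_b,\Lambda^{0,1}\otimes_Ju^*TM),\]
where $W^{1,q}$ sections are continuous at the nodes. By (S3) its index is $N=\dim E+2n+2c_1(A)$. Let $Z^{reg}\subset Z$ be the set on which $D_\zeta$ is surjective.

\begin{theorem}\label{gluing}
The set $Z^{reg}$ is open in $Z$, and it is a $C^1$ SS manifold with the following properties.
\begin{enumerate}
\item[(i)] The map $Z^{reg}\to B^{new}$ is locally the projection $B^{new}\times\R^N\to B^{new}$. Differentiating $(e,u)$ identifies the tangent space of the fibre at $\zeta$ with $\ker D_\zeta$.
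\item[(ii)] Let $Y$ be a $C^1$ SS manifold. A continuous map $Y\to Z^{reg}$, $y\mapsto(b_y,e_y,u_y)$, is $C^1$ SS if and only if both $(b,e):Y\to B^{new}\times E$ and the evaluation map
\[Y\times_B\cC^\circ\to M,\qquad(y,z)\mapsto u_y(z),\]
are $C^1$ SS.
\end{enumerate}
\end{theorem}

In (ii) the space $Y\times_B\cC^\circ$ is locally the product of $Y$ and a disc. Taking $Y=Z^{reg}$ shows that $e$ and the evaluation map of $Z^{reg}$ are $C^1$ SS. We assume this theorem for the rest of the section.

\subsection{Slices and footprints}

A \textbf{datum} $i=(Q_i,L_i,E_i)$ consists of
\begin{itemize}
\item a compact codimension two submanifold $Q_i\subset M$, possibly empty or with boundary;
\item an integer $L_i\ge0$ with $k+L_i\ge3$;
\item a finite dimensional complex vector space $E_i$ of perturbations on the universal curve $\cC_i$ over $B_i=\Mbar_{0,k+L_i}$, invariant under the group $\Gamma_i=S_{L_i}$ that permutes the last $L_i$ points.
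\end{itemize}
A map $u$ on a marked curve $(\Sigma,\bz)$ is \textbf{$i$-sliced} if it misses $\partial Q_i$ and meets $Q_i$ transversally at exactly $L_i$ points of $\Sigma$, none of them nodal or marked, whose addition makes $(\Sigma,\bz)$ stable.

For a finite nonempty set $I$ of data, let $B_I$ be the moduli space of tuples $(\Sigma,\bz,(\bw_i)_{i\in I})$ such that each $(\Sigma,\bz,\bw_i)$ is a stable curve in $B_i$. Points belonging to different tuples $\bw_i$ may coincide. For any $i\in I$, the space $B_I$ is an open subset of a fibre power of $\cC_i^\circ\to B_i$. So it is a complex manifold and a fine moduli space, and it carries a nodal family $\cC_I$. Relabelling gives an action of $\Gamma_I$ on $B_I$, and forgetting points gives maps $B_H\to B_I$ for $I\subset H$. These maps are holomorphic and are covered by fibrewise isomorphisms of the families. By Lemma \ref{new} they are $C^1$ SS.

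For $e=(e_i)\in E_I$ let $\lambda(e)$ be the sum of the pullbacks of the $e_i$ to $\cC_I$. Call the resulting solution space $Z_I$. The group $\Gamma_I$ acts on it, and the action on $Z_I^{reg}$ is $C^1$ SS by Theorem \ref{gluing}(ii). Define the invariant subset
\[V_I=\{\zeta\in Z_I^{reg}\mid\text{for all }i\in I,\ u\text{ is $i$-sliced and $\bw_i$ is an ordering of }u^{-1}(Q_i)\}.\]
On $V_I$ put $s_I(\zeta)=e$, and when $e=0$ put $\psi_I(\zeta)=[\Sigma,\bz,u]$. This is a stable map, because no point of $\bw_i$ lies on a constant component. The map $\psi_I$ is continuous by (S1), and its nonempty fibres are the $\Gamma_I$-orbits.

Let $F_i$ be the image of $\psi_i$, and let $F_I=\bigcap_{i\in I}F_i$. At a solution with $e=0$, enlarging $E$ preserves regularity. Hence the image of $\psi_I$ contains $F_I$.

\begin{lemma}\label{points}
Let $h$ be any datum. If $\zeta\in Z_I^{reg}$ is $h$-sliced, then so are all nearby points, and near $\zeta$ the $L_h$ points of $u^{-1}(Q_h)$ are given by $C^1$ SS maps to $\cC_I^\circ$.
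\end{lemma}
\begin{proof}
Near an intersection point let $Q_h$ be the regular zero set of an $\R^2$-valued function $f$. By transversality and Lemma \ref{ssift}, the map $(\zeta,z)\mapsto(\zeta,f(u(z)))$ is a local $C^1$ SS diffeomorphism. So the intersection point persists, is locally unique and transverse, and is a $C^1$ SS function of $\zeta$. No other intersections appear, since $Q_h$ is compact. The remaining conditions are open.
\end{proof}

\begin{lemma}\label{footprints}
The sets $F_i$ form an open cover of $X$, and $\psi_I$ induces a homeomorphism $\psi_I^{-1}(F_I)/\Gamma_I\to F_I$.
\end{lemma}
\begin{proof}
Suppose that $\psi_I(\zeta)\in F_I$ and that $x_\nu\to\psi_I(\zeta)$ in $X$. Choose $i\in I$. By (S1), the $x_\nu$ lift to points of $Z_i$ with $e=0$ that converge to the image of $\zeta$ in $V_i$. By Lemma \ref{points} they are eventually $h$-sliced for every $h\in I$, with intersection points converging to $\bw_h$. Taking these as the extra marked points gives lifts $\zeta_\nu\to\zeta$ in $Z_I$. They eventually lie in $V_I$, because $Z_I^{reg}$ is open. For $I=\{i\}$ this shows that $F_i$ is open. For general $I$ it shows that $\psi_I$ is an open map over $F_I$, which gives the homeomorphism.

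Now let $[\Sigma,\bz,u]\in X$. By (S2), the nodes, the marked points and the critical points of nonconstant components have finite image $S\subset M$. On each nonconstant component choose three points outside $u^{-1}(S)$, and let $S'$ be the set of their images. Then $u^{-1}(S')$ is finite, and $u$ is an immersion at each of its points. Through each point of $S'$ take a closed codimension two disc transverse to all the branches of $u$ there. If the discs are small, their union $Q$ satisfies $u^{-1}(Q)=u^{-1}(S')$. Let $L$ be the size of this set, and order it to identify $\Sigma$ with a fibre over $\Mbar_{0,k+L}$.

Smooth $(0,1)$-forms supported away from the nodes are dense in $L^q$, so finitely many of them span the cokernel of the linearization of $\bar\partial_J$ at $u$. Extend them from the graph of $u$ to perturbations, and let $E$ be the complex span of their $S_L$-translates. Then $[\Sigma,\bz,u]\in F_i$ for $i=(Q,L,E)$.
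\end{proof}

\subsection{The $C^1$ SS atlas}

\begin{proof}[Proof of Theorem \ref{main}]
By compactness, finitely many of the sets $F_i$ cover $X$. Fix such a collection of data. We will use the following observation three times.
\begin{itemize}
\item[$(*)$] Let $\zeta\in V_I$ have $e_h=0$. Then the points $\bw_h$ can be moved with everything else held fixed, and the equation still holds. By Theorem \ref{gluing}(ii) this is a smooth motion within a stratum of $Z_I^{reg}$. The derivative of $u(\bw_h)$ maps its tangent space $\bigoplus_{w\in\bw_h}T_w\Sigma$ isomorphically to the normal space of $Q_h^{L_h}\subset M^{L_h}$.
\end{itemize}

\noindent\textbf{Charts.} Let $\ev_I:Z_I^{reg}\to\prod_{i\in I}M^{L_i}$ be evaluation at the extra points, and let $Q_I=\prod_{i\in I}Q_i^{L_i}$. By Lemma \ref{points}, $V_I$ is an open subset of $\ev_I^{-1}(Q_I)$. Take the open subset of $V_I$ on which $\ev_I$ is transverse to $Q_I$, and remove the closed set $\psi_I^{-1}(X\setminus F_I)$. Call the result $U_I$. It is $\Gamma_I$-invariant, and by Lemma \ref{ssift} it is a $C^1$ SS submanifold of $Z_I^{reg}$, stratified by the number of nodes. Its dimension is
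\[2\Big(k+\sum L_i-3\Big)+\big(\dim E_I+2n+2c_1(A)\big)-2\sum L_i=d+\dim E_I .\]
By $(*)$, transversality holds wherever $e=0$. So the zero set of $s_I$ in $U_I$ is exactly $\psi_I^{-1}(F_I)$, and Lemma \ref{footprints} gives (K1). From now on $s_I$ and $\psi_I$ are restricted to $U_I$.

\medskip
\noindent\textbf{Coordinate changes.} Let $I\subsetneq H$. Forgetting the points $\bw_h$ for $h\in H\setminus I$ defines a continuous map $\rho_{IH}:s_H^{-1}(E_I)\to Z_I$. Let $\widetilde U_{IH}$ be the set of $\zeta\in s_H^{-1}(E_I)$ such that $\rho_{IH}(\zeta)\in U_I$ and the component $U_H\to E_{H\setminus I}$ of $s_H$ is a submersion at $\zeta$. This is an invariant open subset of $s_H^{-1}(E_I)$. By Lemma \ref{ssift} it is a $C^1$ SS submanifold satisfying (K3).

We claim that it contains every zero $\zeta$ of $s_H$. Since $\psi_H(\zeta)\in F_I$, we have $\rho_{IH}(\zeta)\in U_I$. In particular $D_{\rho_{IH}(\zeta)}$ is surjective, so the projection $\ker D_\zeta\to E_{H\setminus I}$ is surjective. A vector in $\ker D_\zeta$ is tangent to the stratum of $Z_H^{reg}$, by Theorem \ref{gluing}(i). Adding a motion from $(*)$ makes it tangent to $U_H$ without changing its $E_H$-component. This proves the claim.

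The group $\Gamma_{H\setminus I}$ acts freely, because a stable curve of genus zero has no nontrivial automorphisms. Its orbits are the fibres of $\rho_{IH}$. Lemma \ref{points} restores the forgotten points and so provides local inverses of $\rho_{IH}:\widetilde U_{IH}\to U_I$. Both $\rho_{IH}$ and these inverses are $C^1$ SS by Theorem \ref{gluing}(ii). Thus $\rho_{IH}$ identifies $\widetilde U_{IH}/\Gamma_{H\setminus I}$ with an open subset $U_{IH}\subset U_I$, and by the claim this subset meets $s_I^{-1}(0)$ in $\psi_I^{-1}(F_H)$. The identities in (K2) and (K4) hold because the maps $\rho_{IH}$ only forget points.

\medskip
\noindent\textbf{Orientations.} First consider smooth domain curves. Orient $Z_I^{reg}$ by the complex orientation of $B_I$ and the orientation of $\ker D_\zeta$ given by (S4) and the complex structure of $E_I$. At a point of $U_I$, orient the normal space of $Q_i$ at $u(w)$, $w\in\bw_i$, by its isomorphism with $T_w\Sigma$. This orients the transverse preimage $U_I$, and the result is $\Gamma_I$-invariant.

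Let $\zeta\in\widetilde U_{IH}$ and $\zeta'=\rho_{IH}(\zeta)$. The isomorphism $\det D_\zeta\cong\det D_{\zeta'}\otimes\det E_{H\setminus I}$ persists along the homotopy to complex linear operators, so it preserves orientation. Hence, as oriented spaces,
\[T_\zeta Z_H^{reg}\cong T_{\zeta'}Z_I^{reg}\oplus E_{H\setminus I}\oplus\bigoplus_wT_w\Sigma,\]
where $w$ runs over the forgotten points. By $(*)$, $d\,\ev_H$ carries the last summand to the normal space of $Q_{H\setminus I}$ by an orientation preserving isomorphism, and to zero in that of $Q_I$. Therefore $T_\zeta U_H\cong T_{\zeta'}U_I\oplus E_{H\setminus I}$ preserves orientation.

In each of the $C^1$ manifolds $U_I$ and $\widetilde U_{IH}$, the nodal locus is locally a union of coordinate subspaces of codimension two. Its complement in a coordinate ball is connected and dense. So the orientations extend uniquely across it, and they remain invariant and compatible by continuity.
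\end{proof}

\begin{proof}[Proof of Proposition \ref{forget}]
The map $U_I\to B_I^{new}$ is $C^1$ SS by Theorem \ref{gluing}(i). The forgetful map $B_I\to\Mbar_{0,k}$ is holomorphic and takes smooth curves to smooth curves, so Lemma \ref{new} applies to it.
\end{proof}

\section{$C^1$ gluing}\label{c1gluing}

It remains to prove Theorem \ref{gluing}.

\subsection{Setting and statement of the local result}\label{setting}

Let $(\Sigma,j_0)$ be a nodal curve of genus zero with $K$ nodes. Fix disjoint neighborhoods of the nodes, each a pair of holomorphic coordinate discs $|x_i|\le2$ and $|y_i|\le2$. For small $t\in\C^K$, let $\Sigma_t$ be obtained by deleting the \textbf{small discs} $|x_i|<|t_i|^{1/2}$ and $|y_i|<|t_i|^{1/2}$, and joining their boundary circles by $x_iy_i=t_i$. If $t_i=0$ the node is kept. The $i$th pair of unit discs is thereby replaced by the \textbf{neck} $\{x_iy_i=t_i,\ |x_i|,|y_i|\le1\}$. We compare maps on $\Sigma_t$ with maps on $\Sigma$ by their uniform distance on the complement of the small discs. Write $t^{(i)}$ for $t$ with its $i$th entry set to zero.

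Suppose that the following data on $\Sigma$ depend smoothly on a parameter $m$ near the origin of a Euclidean space:
\begin{itemize}
\item a complex structure $j_m$, equal to $j_0$ at $m=0$;
\item a $(j_m,J)$-antilinear perturbation $\lambda_m(e)$, linear in $e\in E$;
\item an $\R^N$-valued two-form $\theta_m(e,\cdot,y)$ on $\Sigma$, depending smoothly on $(e,y)\in E\times M$.
\end{itemize}
We require $j_m=j_0$, $\lambda_m=0$ and $\theta_m=0$ on the unit discs, so that the data make sense on every $\Sigma_t$. A \textbf{solution of type $(m,t)$} is a pair $(e,u)$, with $u:\Sigma_t\to M$ in class $A$, such that $\bar\partial_{j_m,J}u=\lambda_m(e)(\cdot,u)$. Its \textbf{value} is
\[\kappa_m(e,u)=\int\theta_m(e,\cdot,u)\in\R^N.\]
It is \textbf{nondegenerate} if the linearized operator $D$ and the derivative of the value together form an isomorphism $(D,d\kappa_m):E\oplus W^{1,q}\to L^q\oplus\R^N$. This operator always has index zero.

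Fix a nondegenerate solution $(e_0,u_0)$ of type $(0,0)$, with value $\kappa_0$. Assume that $u_0$ maps each pair of unit discs into an open coordinate ball of $M$, and that $M$ has a Riemannian metric which is Euclidean on these balls.

\begin{proposition}\label{local}
For $(m,t,\kappa)$ near $(0,0,\kappa_0)$ there are solutions $S(m,t,\kappa)$ of type $(m,t)$ and value $\kappa$ with the following properties.
\begin{enumerate}
\item[(a)] $S(m,t,\kappa)\to(e_0,u_0)$ uniformly as $(m,t,\kappa)\to(0,0,\kappa_0)$.
\item[(b)] Let $z_0$ lie outside the unit discs. For $(e,u)=S(m,t,\kappa)$ put $G_t(m,\kappa)=(e,u(z_0))$, using normal coordinates at $u_0(z_0)$. Then $G_t$ is smooth, and $\|G_t-G_{t^{(i)}}\|_{C^l}\le C_l|t_i|^\delta$ for all $i$ and $l$.
\item[(c)] Every solution with $(m,t)$ small enough that is uniformly close enough to $(e_0,u_0)$ equals $S(m,t,\kappa)$, where $\kappa$ is its value.
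\item[(d)] Each $S(m,t,\kappa)$ is nondegenerate.
\end{enumerate}
\end{proposition}

\subsection{Cutting a neck}

We work at one node and drop the index $i$. Put $r=|t|^{1/2}<1/2$ and $\Omega=\{r\le|x|\le1\}$. Every formula for the $x$-disc has a mirror image for the $y$-disc, which we leave implicit. For $c$ in the coordinate ball and an $\R^{2n}$-valued one-form $\eta$, put
\[P(c)\eta=\tfrac12\big(\eta+J(c)\circ\eta\circ j_0\big).\]
On the neck our equation reads $P(u)du=0$.

Fix a smooth function $\beta$, compactly supported in the open unit disc, with $\beta=1$ on $|x|\le1/2$. Let $v=(f,g)$ be an $\R^{2n}$-valued $W^{1,q}$ map on the two unit discs, with $f(0)=g(0)=c$. Define $u=\gl_t(v)$ on the neck by
\[u(x,y)=c+\beta(y)\big(f(x)-c\big)+\beta(x)\big(g(y)-c\big).\]
This is linear in $v$, and it agrees with $v$ near the ends of the neck. On the half $\Omega$,
\[u=f+\beta h,\qquad h(x):=g(t/x)-c.\]
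The function $h$ involves only the restriction of $g$ to its small disc. If $t=0$ then $h=0$ and $u=v$.

Call $v$ \textbf{balanced} if $P(c)dv=0$ on both small discs. In that case $P(c)dh=0$ on $\Omega$.

\begin{lemma}\label{cut}
Every smooth map $u$ from the neck to the coordinate ball is $\gl_t(v)$ for a balanced $v=v(u)$, where $c$ is the mean of $u$ over the middle circle $|x|=r$. A smooth path of maps $u$ gives a smooth path $v(u)$ in $W^{1,q}$.
\end{lemma}
\begin{proof}
We may assume $t\ne0$. Let complex numbers act on $\R^{2n}$ through $J(c)$. On the middle circle, write the Fourier series of $u$ as
\[u=c+\sum_{\nu>0}x^\nu f_\nu+\sum_{\nu>0}y^\nu g_\nu .\]
On the small discs put $f=c+\sum x^\nu f_\nu$ and $g=c+\sum y^\nu g_\nu$. This determines $h$. On $\Omega$ put $f=u-\beta h$, and extend $g$ in the same way. The two definitions of $f$ agree on $|x|=r$. The series converge with all derivatives, so both pieces are smooth up to the circle, jointly with any parameter.
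\end{proof}

Let $\alpha=1-2/q$, so that $r^\alpha=|t|^\delta$. Morrey's inequality says that $|f(x)-c|\le C|x|^\alpha\|dv\|_{L^q}$, and likewise for $g$. On $\Omega$ we have $|t/x|\le r\le|x|$. Hence, with constants independent of $t$,
\begin{equation}\label{sup}
\sup_{|x|\le r}|f-c|+\sup_\Omega|h|\le Cr^\alpha\|dv\|_{L^q},\qquad
\sup_\Omega|x|^{-\alpha}|u-c|\le C\|dv\|_{L^q}.
\end{equation}
Under $y=t/x$ we have $|dh|=|dg|\,|y|/|x|$ and $d^2x=(|x|/|y|)^2d^2y$. Since $\alpha q=q-2$,
\[\int_\Omega|x|^{\alpha q}|dh|^q\,d^2x=\int_{|t|\le|y|\le r}|y|^{\alpha q}|dg|^q\,d^2y .\]
Therefore
\begin{equation}\label{lq}
\big\||x|^\alpha dh\big\|_{L^q(\Omega)}\le r^\alpha\|dv\|_{L^q},\qquad\text{and in particular}\qquad\|dh\|_{L^q(\Omega)}\le\|dv\|_{L^q}.
\end{equation}

\subsection{The equation on the nodal curve}

We use the fixed Banach spaces
\[\mathcal W=W^{1,q}(\Sigma,u_0^*TM),\qquad\mathcal L=L^q(\Sigma,\Lambda^{0,1}\otimes_Ju_0^*TM).\]
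For small $\xi\in\mathcal W$ put $v=\exp_{u_0}\xi$, and identify $v^*TM$ with $u_0^*TM$ by the derivative of $\exp_{u_0}$ at $\xi$. On the unit discs $v=u_0+\xi$, and the identification is the identity of $\R^{2n}$. Let $\Pi$ be the projection of $u_0^*TM$-valued one-forms to their $(0,1)$-parts for the pair $(j_0,J(u_0))$. It is injective on the $(0,1)$-forms of any nearby pair of complex structures. So the equation on $\Sigma$ is the vanishing of
\begin{equation}\label{F0}
\cF_0(m,e,\xi):=\Pi\big(\bar\partial_{j_m,J}v-\lambda_m(e)(\cdot,v)\big)=\Phi_1(m,\cdot,\xi)\nabla\xi+\Phi_0(m,e,\cdot,\xi).
\end{equation}
Here $\nabla$ is the Levi-Civita connection, and $\Phi_1,\Phi_0$ are smooth pointwise coefficients with $\Phi_1(0,\cdot,0)=\Pi$ and $\Phi_0(0,e_0,\cdot,0)=0$. Since $\mathcal W\subset C^0$, the map $\cF_0$ is smooth with values in $\mathcal L$, and each of its derivatives is bounded on a fixed small ball about $(0,e_0,0)$.

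Let $u$ be the map on $\Sigma_t$ obtained from $v$ by applying $\gl_{t_i}$ at each node. Define $\cF_t=\cF_0$ outside the unit discs, and on each unit disc put
\begin{equation}\label{Ft}
\cF_t(m,e,\xi)=\begin{cases}\Pi\,P(c)df&\text{on }|x|<r,\\[2pt]
\Pi\big(P(u)du-\beta P(c)dh\big)&\text{on }\Omega.\end{cases}
\end{equation}
At $t=0$ this agrees with (\ref{F0}). The first line vanishes on all small discs exactly when $v$ is balanced. For balanced $v$ the term $\beta P(c)dh$ is zero, so that
\begin{equation}\label{balanced}
\cF_t(m,e,\xi)=\Pi\big(\bar\partial_{j_m,J}u-\lambda_m(e)(\cdot,u)\big)\quad\text{outside the small discs.}
\end{equation}
Thus \emph{$\cF_t(m,e,\xi)=0$ if and only if $v$ is balanced and $(e,u)$ is a solution of type $(m,t)$}. The smoothness of $u$ follows from (S3). The term $\beta P(c)dh$ is subtracted in order to make the following estimate true.

\begin{lemma}\label{key}
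On a fixed small ball about $(0,e_0,0)$, and for all small $t$, the map $\cF_t$ is smooth and
\[\|\cF_t-\cF_{t^{(i)}}\|_{C^l}\le C_l|t_i|^\delta\qquad\text{for all $i$ and $l$}.\]
\end{lemma}
\begin{proof}
The difference is supported on the $i$th pair of unit discs. On the $x$-disc it equals $\Pi R$, where
\[R=\begin{cases}\big(P(c)-P(f)\big)df&\text{on }|x|<r,\\[2pt]
\big(P(u)-P(f)\big)df+\beta\big(P(u)-P(c)\big)dh+P(u)(h\,d\beta)&\text{on }\Omega.\end{cases}\]
Write $P(c_1)-P(c_2)=P'(c_1,c_2)(c_1-c_2)$ with $P'$ smooth. Each of the four terms then becomes a smooth coefficient, evaluated pointwise on $c$, $f$ and $u$, times a product $\Lambda_1v\cdot\Lambda_2v$. The pairs $(\Lambda_1v,\Lambda_2v)\in L^\infty\times L^q$ are, in order,
\[(c-f,\ df),\qquad(\beta h,\ df),\qquad\big(|x|^{-\alpha}(u-c),\ \beta|x|^\alpha dh\big),\qquad(h,\ d\beta).\]
Every entry is linear in $v$, except for $d\beta$, which is constant. By (\ref{sup}) and (\ref{lq}), in each pair one of the two maps has norm $O(r^\alpha)$ and the other has norm $O(1)$.

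The arguments $c,f,u$ of the coefficients are linear functions of $v$, bounded into $L^\infty$ uniformly in $t$, and for small $\xi$ and $t$ their values stay in a compact subset of the coordinate ball. So the coefficients are smooth maps into $L^\infty$, and each of their derivatives is bounded uniformly in $t$. By the Leibniz rule, $R$ and each of its derivatives is $O(r^\alpha)=O(|t_i|^\delta)$.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

\noindent\textbf{Proof of (a) and (b).} Consider
\[\cG_t(m,e,\xi)=\big(m,\ \kappa_m(e,v),\ \cF_t(m,e,\xi)\big).\]
By nondegeneracy, the derivative $T$ of $\cG_0$ at $(0,e_0,0)$ is invertible. By Lemma \ref{key} there is a ball $\mathcal B$ about this point on which $\|T^{-1}d\cG_t-1\|\le1/2$ for all small $t$, and $\cG_t\to\cG_0$ uniformly on $\mathcal B$ as $t\to0$. The inverse function theorem now shows that, for small $t$, the map $\cG_t$ is a diffeomorphism from $\mathcal B$ onto a set containing a fixed ball $\mathcal B'$ about $(0,\kappa_0,0)$. The inverses are uniformly Lipschitz. Together with Lemma \ref{key} this gives the case $l=0$ of
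\begin{equation}\label{inverse}
\|\cG_t^{-1}-\cG_{t^{(i)}}^{-1}\|_{C^l(\mathcal B')}\le C_l|t_i|^\delta .
\end{equation}
The other cases follow by induction from the formula $d(\cG_t^{-1})=(d\cG_t)^{-1}\circ\cG_t^{-1}$, since each derivative of $\cG_t$ is bounded uniformly in $t$.

Write $\cG_t^{-1}(m,\kappa,0)=(m,e,\xi)$, and let $S(m,t,\kappa)$ be the corresponding solution $(e,u)$. Outside the unit discs $u=v$. So its value is $\kappa$, and (\ref{inverse}) gives (b). As $(m,t,\kappa)\to(0,0,\kappa_0)$ we have $(e,\xi)\to(e_0,0)$ by (\ref{inverse}), and $h\to0$ uniformly by (\ref{sup}). This gives (a).

\medskip
\noindent\textbf{Proof of (c).} Consider a sequence of solutions $(e,u)$, of types $(m,t)\to(0,0)$, that converges uniformly to $(e_0,u_0)$. We suppress the index of the sequence. Let $v$ be given by Lemma \ref{cut} on the unit discs and by $u$ elsewhere. Define $\xi\in\mathcal W$ by $v=u_0+\xi$ on the unit discs and by $v=\exp_{u_0}\xi$ elsewhere. It suffices to prove that $\xi\to0$ in $\mathcal W$. For then $(m,e,\xi)$ eventually lies in $\mathcal B$ and satisfies $\cG_t(m,e,\xi)=(m,\kappa,0)$, and $\cG_t$ is injective on $\mathcal B$.

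Call a quantity \emph{negligible} if it is at most $o(1)(1+\|\xi\|_{\mathcal W})$ along the sequence. Note that $c\to u_0(0)$ at each node. We have $\xi=(f-c)+(c-u_0)$ on a small disc and $\xi=(u-u_0)-\beta h$ on $\Omega$, while $\xi\to0$ uniformly elsewhere. So $\|\xi\|_{L^\infty}$ is negligible by (\ref{sup}).

Outside the unit discs, (\ref{F0}) gives $|\Pi\nabla\xi|\le o(1)(1+|\nabla\xi|)$. On a unit disc we have $P(u_0)du_0=0$. Since $v$ is balanced and $P(u)du=0$, it follows that
\[\Pi\nabla\xi=P(u_0)df=\begin{cases}\big(P(u_0)-P(c)\big)df&\text{on }|x|<r,\\[2pt]
\big(P(u_0)-P(u)\big)df-\beta\big(P(u)-P(c)\big)dh-P(u)(h\,d\beta)&\text{on }\Omega.\end{cases}\]
The coefficients of $df$ tend to zero uniformly, and $|u-c|\le o(1)+C|x|^\alpha$ on $\Omega$. So (\ref{sup}) and (\ref{lq}) show that $\|\Pi\nabla\xi\|_{L^q}$ is negligible. Apply the estimate in (S3) to the fixed operator $\Pi\nabla$ on each component of $\Sigma$. We obtain $\|\xi\|_{\mathcal W}\le o(1)(1+\|\xi\|_{\mathcal W})$, and hence $\xi\to0$.

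\medskip
\noindent\textbf{Proof of (d).} Let $(e,u)=S(m,t,\kappa)$. After shrinking the range of parameters, (a) and the proof of (c) show that the section $\xi$ obtained from $u$ by Lemma \ref{cut} satisfies $(m,e,\xi)\in\mathcal B$. An element $(\dot e,\dot u)$ of the kernel of $(D,d\kappa_m)$ is smooth, so it is tangent to a smooth path $(e_\tau,u_\tau)$. Lemma \ref{cut} turns this into a path $\xi_\tau$ of sections with balanced $v_\tau$. By (\ref{balanced}), the derivative of $\cG_t(m,e_\tau,\xi_\tau)$ at $\tau=0$ vanishes. Since $d\cG_t$ is invertible, $\dot e=0$ and $\dot\xi=0$, and so $\dot u=0$. An injective operator of index zero is invertible.\qed

\subsection{Derivatives in the gluing parameters}

The next lemma is pure calculus. For $\mu\in\C^K$ let $(1+\mu)t$ have entries $(1+\mu_i)t_i$, and let $\chi$ act on each entry separately.

\begin{lemma}\label{calculus}
Let $\varphi(s,t)$ be a vector valued function near the origin of $\R^r\times\C^K$. Suppose that for all small $s,t,\mu$,
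\[\varphi\big(s,(1+\mu)t\big)=G_t(s,\mu),\]
where each $G_t$ is smooth and $\|G_t-G_{t^{(i)}}\|_{C^1}\le C|t_i|^\delta$ for all $i$. Then $(s,a)\mapsto\varphi(s,\chi(a))$ is $C^1$ SS near the origin.
\end{lemma}
\begin{proof}
The map $\mu\mapsto(1+\mu)t$ is a submersion to the stratum through $t$, so $\varphi$ is smooth on each stratum. Let $V$ be the identity operator or one of the vector fields
\[\partial_{s_j},\qquad|t_j|\,\partial_{|t_j|},\qquad\partial_{\arg t_j},\]
all of which are tangent to the strata. Then $V\varphi(s,t)$ is the value, or a first partial derivative, of $G_t$ at $(s,0)$. Hence
\begin{equation}\label{V}
|V\varphi(s,t)-V\varphi(s,t^{(i)})|\le C|t_i|^\delta .
\end{equation}
A point near $(s^0,t^0)$ is moved into the stratum of $(s^0,t^0)$ by setting to zero those $t_i$ for which $t_i^0=0$. So (\ref{V}) and continuity on strata imply that $V\varphi$ is continuous everywhere. This deals with $\varphi$ and its $s$-derivatives.

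If $V$ is $|t_i|\partial_{|t_i|}$ or $\partial_{\arg t_i}$, then $V\varphi$ vanishes where $t_i=0$, so $|V\varphi|\le C|t_i|^\delta=C|a_i|^{p\delta}$. Now $|a_i|\partial_{|a_i|}=p|t_i|\partial_{|t_i|}$ and $\partial_{\arg a_i}=\partial_{\arg t_i}$. Thus on $\{a_i\ne0\}$ the gradient in $a_i$ is continuous and is $O(|a_i|^{p\delta-1})$. On $\{a_i=0\}$ it exists and vanishes, by (\ref{V}) with $V$ the identity and the inequality $p\delta>1$ of (\ref{delta}). So all first partial derivatives exist and are continuous.
\end{proof}

\subsection{Proof of Theorem \ref{gluing}}

A \textbf{test function} on $Z$ is a function of the form
\[\kappa(b,e,u)=\int_{\Sigma_b}\theta(e,\cdot,u),\]
where $\theta(e,\cdot,y)$ is a smooth fibrewise two-form on $\cC^\circ$ that depends smoothly on $(e,y)\in E\times M$ and vanishes in a fixed neighborhood of the nodes. Test functions are continuous.

Let $\zeta_0=(b_0,e_0,u_0)\in Z^{reg}$. Every nonzero element of $\ker D_{\zeta_0}$ is detected by the derivative of some test function: take for $\theta$ a bump form times a function on $E\times M$. So there is an $\R^N$-valued test function $\kappa$ for which $\zeta_0$ is nondegenerate.

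\medskip
\noindent\textbf{The local model.} Let $\Sigma=\Sigma_{b_0}$, and choose coordinates as in Definition \ref{nodal}. By rescaling $x_i$, $y_i$ and $t_i$ we can make the discs of radius $2$ as small as we please. Thus, after shrinking $B$, we may assume that $\lambda$ and $\theta$ vanish where $|x_i|,|y_i|\le2$, that these discs miss any prescribed smooth point of $\Sigma$, and that the assumption on $u_0$ in Section \ref{setting} holds.

The complement of the open necks in $\cC$ is a bundle of compact surfaces with boundary. Trivialize it smoothly, preserving the coordinates on the collars $1\le|x_i|\le2$ and $1\le|y_i|\le2$. This identifies $\Sigma_b$ with $(\Sigma_{t(b)},j_b)$ and produces data $(j_b,\lambda_b,\theta_b)$ as in Section \ref{setting}, with $m=b$. Convergence to $\zeta_0$ in $Z$ now means that $b\to b_0$ and that $(e,u)\to(e_0,u_0)$ uniformly. In Proposition \ref{local} the variables $b$ and $t$ are independent, and the points of $Z$ are the solutions with $t=t(b)$.

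\medskip
\noindent\textbf{Charts.} By Proposition \ref{local}(c) and (d), the point $\zeta_0$ has an open neighborhood $O\subset Z$ on which $(b,\kappa)$ is injective and all points are nondegenerate. In particular $Z^{reg}$ is open. By (a), the map $(b,\kappa)$ sends each neighborhood of $\zeta_0$ onto a neighborhood of its image. The same argument applies with any point of $O$ in place of $\zeta_0$. Hence $(b,\kappa)$ is a homeomorphism from $O$ onto an open subset of $B^{new}\times\R^N$. These are our charts.

\medskip
\noindent\textbf{Evaluation is $C^1$ SS in a chart.} Any point of a chart can serve as $\zeta_0$, and $B^{new}$ does not depend on the choice of coordinates. So it suffices to work near $(\zeta_0,z_0)$ for a smooth point $z_0\in\Sigma$, which we may assume lies outside the discs of radius $2$.

Choose diffeomorphisms $\phi_{\mu,w}$ of $\Sigma$, depending smoothly on small $(\mu,w)\in\C^K\times\C$, such that $\phi_{0,0}$ is the identity and
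\[x_i\mapsto(1+\mu_i)x_i,\quad y_i\mapsto y_i\quad\text{on the unit discs},\qquad z_0\mapsto z_0+w\]
in a local coordinate at $z_0$. Enlarge the parameter to $m=(b,\mu,w)$, with data $\phi_{\mu,w}^*(j_b,\lambda_b,\theta_b)$. These data still satisfy the conditions of Section \ref{setting} on the unit discs, so Proposition \ref{local} applies to them. Define
\[\varphi(b,w,\kappa,t)=\big(e,u(z_0+w)\big),\qquad\text{where }(e,u)=S\big((b,0,0),t,\kappa\big).\]

The map $\phi_{\mu,w}$ induces a diffeomorphism $\Sigma_t\to\Sigma_{(1+\mu)t}$, given on the necks by $(x_i,y_i)\mapsto((1+\mu_i)x_i,y_i)$. Pull back the solution $S((b,0,0),(1+\mu)t,\kappa)$ by this diffeomorphism. The result is a solution of type $((b,\mu,w),t)$ with the same value $\kappa$. By (a) it is uniformly close to $(e_0,u_0)$, so by (c) it is $S((b,\mu,w),t,\kappa)$. Evaluating at $z_0$ gives
\[\varphi\big(b,w,\kappa,(1+\mu)t\big)=G_t(b,\mu,w,\kappa),\]
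with $G_t$ as in (b). By Lemma \ref{calculus}, $\varphi(b,w,\kappa,\chi(a))$ is $C^1$ SS. Substituting $b=(\sigma,\chi(a))$ shows that $e$ and the evaluation map are $C^1$ SS in the chart.

\medskip
\noindent\textbf{Conclusion.} Suppose that a family $(b_y,e_y,u_y)$ has $C^1$ SS maps $b$, $e$ and evaluation. Then every test function is a $C^1$ SS function of $y$, by differentiation under the integral sign. Applied to a chart, this shows that the transition maps are $C^1$ SS. Applied to a general $Y$, it proves the ``if'' part of (ii). The ``only if'' part follows from the preceding step.

The charts have the product form required in (i). Finally, $\kappa\mapsto\cG_0^{-1}(0,\kappa,0)$ parametrizes the fibre through $\zeta_0$ smoothly in $E\oplus\mathcal W$, and its derivative at $\zeta_0$ is the inverse of $d\kappa:\ker D_{\zeta_0}\to\R^N$. This proves (i), and completes the proofs of Theorem \ref{gluing} and Theorem \ref{main}.\qed

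\begin{thebibliography}{FOOO}

\bibitem[AMS]{ams}
M.~Abouzaid, M.~McLean and I.~Smith, \emph{Complex cobordism, Hamiltonian loops and global Kuranishi charts}, arXiv:2110.14320.

\bibitem[BX]{baixu}
S.~Bai and G.~Xu, \emph{Integral Hamiltonian Floer theory: Foundations}, arXiv:2606.15847.

\bibitem[Ca1]{cas}
R.~Castellano, \emph{Smoothness of Kuranishi atlases on Gromov-Witten moduli spaces}, arXiv:1511.04350.

\bibitem[Ca2]{casax}
R.~Castellano, \emph{Genus zero Gromov-Witten axioms via Kuranishi atlases}, arXiv:1601.04048.

\bibitem[FO]{fo}
K.~Fukaya and K.~Ono, \emph{Arnold conjecture and Gromov-Witten invariant}, Topology \textbf{38} (1999), 933--1048.

\bibitem[FOOO]{fooo}
K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves}, arXiv:1603.07026.

\bibitem[HT]{ht}
M.~Hutchings and C.~H.~Taubes, \emph{Gluing pseudoholomorphic curves along branched covered cylinders II}, J. Symplectic Geom. \textbf{7} (2009), 29--133.

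\bibitem[HWZ]{hwz}
H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Applications of polyfold theory I: The polyfolds of Gromov-Witten theory}, arXiv:1107.2097.

\bibitem[Knu]{knudsen}
F.~Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[LS]{lisheng}
A.-M.~Li and L.~Sheng, \emph{The exponential decay of gluing maps for $J$-holomorphic map moduli spaces}, arXiv:1506.06333.

\bibitem[McD]{notes}
D.~McDuff, \emph{Notes on Kuranishi atlases}, arXiv:1411.4306.

\bibitem[MS]{JHOL}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, American Mathematical Society, 2012.

\bibitem[MW1]{mwfund}
D.~McDuff and K.~Wehrheim, \emph{The fundamental class of smooth Kuranishi atlases with trivial isotropy}, arXiv:1508.01560.

\bibitem[MW2]{mwiso}
D.~McDuff and K.~Wehrheim, \emph{Smooth Kuranishi atlases with isotropy}, arXiv:1508.01556.

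\bibitem[Pa1]{pardon}
J.~Pardon, \emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}, Geom. Topol. \textbf{20} (2016), 779--1034.

\bibitem[Pa2]{pardonrep}
J.~Pardon, \emph{Representability in non-linear elliptic Fredholm analysis}, research summary, \url{https://www.math.stonybrook.edu/~jpardon/manuscripts/20_nonlinear.pdf}.

\bibitem[Prk]{parker}
B.~Parker, \emph{Holomorphic curves in exploded manifolds: regularity}, Geom. Topol. \textbf{23} (2019), 1621--1690.

\bibitem[Sik]{sikorav}
J.-C.~Sikorav, \emph{The gluing construction for normally generic $J$-holomorphic curves}, arXiv:math/0102004.

\bibitem[Swa]{swa}
M.~Swaminathan, \emph{Rel-$C^\infty$ structures on Gromov-Witten moduli spaces}, arXiv:1910.12264.

\end{thebibliography}

\end{document}
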